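\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Extremal clustering under moderately heavy tails\\ for an arbitrary flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
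\maketitle

\begin{abstract}
We study the maxima of a stationary infinitely divisible sequence $X_t=W(\theta^{-t}A)$ whose L\'evy tail is of lognormal or semi-exponential type. Earlier limit theorems take $\theta$ to be the shift of a Markov chain with regularly varying return times. Here $\theta$ is any measure preserving map. We prove that square summability of the correlations alone makes the extremal clusters asymptotically Poisson, and we give simple conditions for a Gumbel limit. For semi-exponential tails we determine the class of possible limit laws exactly; it is strictly larger than the Gumbel class. Without any assumption on the memory, we locate the maximum by a deterministic recursion. It shows that the heuristic of a single big jump, which fails when applied once, is correct when iterated.
\end{abstract}

\section{Introduction}

This paper asks what governs the extremes of a long memory stationary process whose tail is heavy, yet lighter than every power. We recall the classical picture first. Let a distribution in the Gumbel maximum domain of attraction have upper $1/x$-quantile $V(x)$. The largest of $n$ independent observations is then $V(n)$ plus a Gumbel fluctuation of smaller order. Under weak dependence the extremes form finite clusters, and $n$ is multiplied by the extremal index. Under long range dependence the clusters may be unbounded, and one expects $n$ to be replaced by an effective sample size of smaller order.

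A standard framework for this question is the process
\begin{equation}\label{e:X}
X_t=W(A_t),\qquad A_t=\theta^{-t}A .
\end{equation}
Here $\theta$ preserves a $\sigma$-finite measure $\mu$, $\mu(A)=1$, and $W$ is an infinitely divisible random measure with control measure $\mu$. We call $\theta$ the flow and write $M_n=\max_{1\le t\le n}X_t$. Two sequences describe the memory:
\[
u_t=\mu(A\cap A_{|t|}),\qquad w_n=\mu(A_1\cup\dots\cup A_n).
\]
The first is the correlation function of the process when the variance is finite. The second is the wandering rate. For stable noise, Samorodnitsky \cite{S04} treated general flows and found that, under a mild growth condition, the effective sample size is $w_n$. For Markov flows and regularly varying tails, the limiting clusters were identified in \cite{LS,SW}.

In the Gumbel domain the wandering rate does not suffice. Chen and Samorodnitsky \cite{CS1} considered a Markov chain whose return times have tail index $\beta<1/2$, together with lognormal-like tails. They obtained Poisson clusters and a Gumbel limit, but the centering contains a second term, caused by a second big jump. They treated semi-exponential tails in \cite{CS2}. Chen \cite{C} obtained non-Gumbel limits for lognormal-like tails and non-critical $\beta>1/2$. All three papers rest on regeneration and on regular variation of the return times. They leave open which of these phenomena belong to renewal processes and which belong to \eqref{e:X} in general.

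We remove the structural assumptions on the flow. Let $\alpha\in[0,1)$ be the index of regular variation of minus the logarithm of the L\'evy tail. Thus $\alpha=0$ for lognormal tails, and $\alpha>0$ for semi-exponential ones.

Our first conclusion is that moderate long range dependence can be defined by the single condition
\begin{equation}\label{e:l2}
\sum_t u_t^2<\infty ,
\end{equation}
which plays a role similar to that of Berman's condition \cite{Be} for Gaussian sequences. Under \eqref{e:l2}, for every flow, the normalized maxima are tight and the clusters are asymptotically Poisson. Every limit law has the form
\begin{equation}\label{e:H}
H_\pi(z)=\exp\Big\{-\int e^{-rz}\,\pi(dr)\Big\},\qquad \pi\text{ a probability measure on }[1,2^{1-\alpha}]
\end{equation}
(Theorem \ref{t:main}). The limit is Gumbel for every flow if $\alpha=0$ and $u_t=O(t^{-\gamma})$ with $\gamma>1/2$. It is also Gumbel, for every $\alpha$, if the wandering rate is comparable to the smallest value that the correlations allow (Theorem \ref{t:gumbel}). Some such condition is needed: when $\alpha>0$, \emph{every} law in \eqref{e:H} occurs (Theorem \ref{t:converse}). For ergodic flows the clusters are described by the occupation measure of a single orbit, which recovers the limits of \cite{CS1,CS2} (Theorem \ref{t:explicit}).

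Our second conclusion needs no assumption on the memory. Take the largest jump in a well chosen set, keep only the times at which it is present, and repeat. This procedure finds the maximum up to a small explicit error (Theorem \ref{t:location}). The one effective sample size is thereby replaced by a sequence of them. For a large class of flows, which includes the shifts of all Markov chains, the outcome is
\[
M_n\approx\sum_{k\ge1}V\bigg(\frac{\sum_{|t|<n}u_t^{k-1}}{\sum_{|t|<n}u_t^{k}}\bigg).
\]
The two-term centering of \cite{CS1} corresponds to the first two summands.

The separation of a leading jump from the jumps that accompany it comes from \cite{CS1,CS2}. We replace the renewal theory used there by a variance bound. It combines a capacity estimate with Newman's argument for associated variables \cite{N} and a weak form of the maximal correlation inequality of \cite{DKS,Y}. The proof of Theorem \ref{t:location} uses the classical majorization argument for convex functions. In spirit, that theorem resembles the reduction of nonhierarchical random energy models to hierarchical ones in \cite{BK}. Two limitations should be stated. As in \cite{CS1,CS2}, the kernel in \eqref{e:X} is an indicator. When \eqref{e:l2} fails, we locate the maximum but do not find its limit law.

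Section \ref{s:prelim} collects background material, and Section \ref{s:process} introduces the processes. Section \ref{s:limit} contains the theorems and most of the proofs. The flow of Theorem \ref{t:converse} is built in Appendix \ref{a:flow}, and Appendix \ref{a:calc} supplies the estimates stated in Section \ref{s:process}.

We write $L=\log n$. The letters $c,C$ denote positive constants that may change from line to line, and $a_n\asymp b_n$ means $c\le a_n/b_n\le C$. The notation $Z_n=O_P(\varepsilon_n)$ means that $(Z_n/\varepsilon_n)$ is tight. For $T\subset[0,1]$ we put $nT=\{1\le t\le n:\ t/n\in T\}$.

\section{Preliminaries}\label{s:prelim}

\subsection{Subexponential tails in the Gumbel domain}\label{s:tails}

Let $h:[0,\infty)\to(0,\infty)$ be nondecreasing and regularly varying with index $1-\alpha$, where $0\le\alpha<1$. Assume that $h(x)=o(x)$. Put
\[
q(x)=\int_0^x\frac{dv}{h(v)},\qquad U=q^{-1},\qquad V(x)=U(\log x),
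\]
and set $q=U=0$ on the negative half-line. The function $q$ is Lipschitz, and it is concave on $[0,\infty)$. The function $U$ is convex, and $U'(s):=h(U(s))$ is a subgradient at each $s\ge0$.

By Karamata's theorem \cite{BGT}, $q$ is regularly varying with index $\alpha$ and $x/h(x)=(\alpha+o(1))q(x)$. Also $q(x)/\log x\to\infty$. The inverse $U$ is regularly varying with index $1/\alpha$ if $\alpha>0$, and rapidly varying if $\alpha=0$. Since $h(x+zh(x))\sim h(x)$, we have, locally uniformly in $z$, as $x,s\to\infty$,
\begin{equation}\label{e:pi}
q(x+zh(x))-q(x)\to z,\qquad U(s+z)-U(s)=(z+o(1))U'(s),\qquad U'(s+z)\sim U'(s).
\end{equation}

\subsection{Flows, correlations and capacities}

Let $(E,\mathcal E,\mu)$, $\theta$ and $A$ be as in \eqref{e:X}. Define
\[
I_n(y)=\{1\le t\le n:\ y\in A_t\},\qquad E_n=\bigcup_{t=1}^nA_t,\qquad S_{n,k}=\sum_{|t|<n}u_t^k ,
\]
with $S_{n,0}=2n-1$ and $S_n=S_{n,1}$. Let $\cD_k\subset E^k$ be the set on which $I_n(y_1)\cap\dots\cap I_n(y_k)\ne\emptyset$. Then $w_{n,k}:=\mu^k(\cD_k)\le n$ is the wandering rate of the $k$th Cartesian power of the flow, and $w_{n,1}=w_n$. For $J\subset\{1,\dots,n\}$ put
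\[
\capa(J)=\mu\Big(\bigcup_{t\in J}A_t\Big),\qquad g_J(t)=\sum_{s\in J}u_{t-s}.
\]

\begin{lemma}\label{l:cap}
We have $\capa(J)\ge\sum_{t\in J}1/g_J(t)$. In particular $w_{n,k}\ge n/S_{n,k}$. Moreover, for $1\le t\le n$,
\begin{equation}\label{e:g}
\int_{A_t}g_{I_n(y)}(t)\,\mu(dy)\le S_{n,2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\capa(J)=\sum_{t\in J}\int_{A_t}|J\cap I_n(y)|^{-1}\mu(dy)$ and apply Jensen's inequality on each probability space $(A_t,\mu)$. The $k$th power of the flow has correlations $u_t^k$, which gives the second claim. The integral in \eqref{e:g} equals $\sum_{s=1}^nu_{t-s}^2$.
\end{proof}

By a \emph{Markov flow} we mean the shift on the path space of a countable Markov chain, with $A=\{y_0=0\}$ and $\mu$ built from an invariant measure that gives mass one to the state $0$. For every Markov flow,
\begin{equation}\label{e:markov}
w_{n,k}S_{n,k}\le4n\qquad\text{for all }n,k\ge1 .
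\end{equation}
Indeed, let $\overline F(j)$ be the probability of no return to $0$ within $j$ steps. Decomposing by the last visit gives $w_n=\sum_{j<n}\overline F(j)$ and $\sum_{j=0}^mu_j\overline F(m-j)=1$. Summing the latter over $m\le2n-2$ gives $w_n\sum_{j=0}^{n-1}u_j\le2n$, which is the case $k=1$. For general $k$, apply this to $k$ independent copies of the chain.

\subsection{Random sup-measures}

We follow \cite{OTV}. A sup-measure on $[0,1]$ is a set function $T\mapsto\sup_{t\in T}f(t)$, with $f$ upper semicontinuous and $[-\infty,\infty]$-valued. Sup-measures form a compact metrizable space in the sup-vague topology. An open interval $T$ is a continuity interval of a random sup-measure $\cM$ if $\cM(T)=\cM(\overline T)$ a.s. Weak convergence to $\cM$ is equivalent to joint weak convergence of the values on each finite family of disjoint continuity intervals. The process \eqref{e:X} induces the random sup-measures $M_n(T)=\max_{t\in nT}X_t$.

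Let $(\Gamma_j)$ be the arrival times of a unit rate Poisson process. Independently, let $(r_j,\cS_j)$ be i.i.d.\ pairs, where $r_j>0$ is bounded and $\cS_j$ is a sup-measure with $\cS_j([0,1])=0$. Define
\begin{equation}\label{e:M}
\cM(\cdot)=\bigvee_{j\ge1}\Big(-\frac{\log\Gamma_j}{r_j}+\cS_j(\cdot)\Big).
\end{equation}
Each $j$ is a cluster, with shape $\cS_j$ and scale $1/r_j$. Computing a Poisson void probability gives
\begin{equation}\label{e:fdd}
\PP\big(\cM(T_i)\le z_i,\ i\le d\big)=\exp\Big\{-\EE\max_{i\le d}e^{-r_1(z_i-\cS_1(T_i))}\Big\}.
\end{equation}
Hence $\cM$ and $\cS_1$ have the same continuity intervals, and $\cM([0,1])$ has law $H_\pi$, where $\pi$ is the law of $r_1$. By uniqueness of Laplace transforms, $H_\pi$ is a Gumbel law only if $\pi$ is a point mass.

\section{Stationary infinitely divisible processes with moderately heavy tails}\label{s:process}

Let $W$ in \eqref{e:X} have a constant local characteristic triple with L\'evy measure $\nu$, and put $\bar\nu(x)=\nu((x,\infty))$. The Gaussian part, the shift and the negative jumps are arbitrary. The following assumption is in force throughout.

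\begin{assumption}\label{a:nu}
$\bar\nu(x)\sim e^{-q(x)}$ as $x\to\infty$, with $q$ as in Section \ref{s:tails}.
\end{assumption}

Only the behaviour of $h$ at infinity matters. A constant factor in the tail can be absorbed into $q$, after making $q$ linear on a long initial interval.

\begin{example}\label{x:tails}
Tails asymptotic to $c\exp\{-(\log x)^\gamma\}$ with $\gamma>1$, or to $c\exp\{-e^{(\log x)^\gamma}\}$ with $0<\gamma<1$, satisfy the assumption with $\alpha=0$. These are the lognormal-type and super-lognormal-type tails of \cite{CS1}. The tails $c\exp\{-x^\alpha\}$, $0<\alpha<1$, satisfy it with that $\alpha$. Powers of $x$ and of $\log x$ may be included as factors.
\end{example}

Let $\nu_1$ be the restriction of $\nu$ to $(1,\infty)$, so that $\nu_1((x,\infty))\asymp e^{-q(x)}$ on the whole line. We realize the process as
\[
X_t=X^0_t+\sum_{j:\,y_j\in A_t}\xi_j .
\]
Here $(y_j,\xi_j)$ are the points of a Poisson process with mean measure $\mu\times\nu_1$. We call them \emph{jumps}, of size $\xi_j$ and location $y_j$. The process $X^0$ is stationary and independent of the jumps. Its L\'evy measure is bounded on the right, so $\EE e^{\lambda X^0_0}<\infty$ for all $\lambda>0$ \cite[Theorem 25.17]{Sato}. If a time $t$ is selected by looking only at the jumps, then $X^0_t$ has the law of $X^0_0$.

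For $\tau>1$, let $Y=Y^\tau$ be the process obtained by deleting all jumps larger than $\tau$. Thus $X^0\le Y\le X$. The next two propositions are proved in Appendix \ref{a:calc}.

\begin{proposition}\label{p:tails}
\begin{enumerate}
\item[(i)] $\PP(Y_0\ge x)\le Ce^{-q(x)}$ for all $x$ and $\tau$.
\item[(ii)] $\PP(Y_0>2\tau)\le Ce^{-2q(\tau)}$ for all large $\tau$.
\item[(iii)] Let $x,\tau\to\infty$ with $\bar\nu(\tau)=o(\bar\nu(x))$. Then $\{Y_0>x\}$ and the event that $A$ contains a jump of size in $(x,\tau]$ differ by an event of probability $o(\bar\nu(x))$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:cov}
Let $J,J'$ be finite sets of times, $F=\bigcup_{s\in J}\{Y_s>z_s\}$ and $F'=\bigcup_{t\in J'}\{Y_t>z'_t\}$. Then
\[
\Cov(\one_F,\one_{F'})\le2\sum_{s\in J}\sum_{t\in J'}u_{t-s}\sqrt{\PP(Y_s>z_s)\,\PP(Y_t>z_t')}.
\]
\end{proposition}

\section{Extremal limit theorems}\label{s:limit}

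The main result assumes nothing about the flow except \eqref{e:l2}.

\begin{theorem}\label{t:main}
Suppose that $\sum_tu_t^2<\infty$. There are constants $b_n\to\infty$ such that every subsequence has a further subsequence along which
\[
\frac{M_n(\cdot)-b_n}{h(b_n)}\Rightarrow\cM(\cdot)
\]
in the space of sup-measures on $[0,1]$, with $\cM$ of the form \eqref{e:M} and $1\le r_j\le2^{1-\alpha}$. In particular, $(M_n-b_n)/h(b_n)$ is tight, and all its limit laws have the form \eqref{e:H}.
\end{theorem}

The constant $b_n$ is the root of the equation $\lambda_n(b)=1$, with $\lambda_n$ defined in \eqref{e:Q} below.

\begin{theorem}\label{t:gumbel}
Suppose that $\sum_tu_t^2<\infty$, and put $a_n=h(V(w_n))$. Assume that
\begin{equation}\label{e:G}
V(\sqrt n)=o\big(V(w_n)\big)\qquad\text{or}\qquad\log(w_nS_n/n)=o\big(V(w_n)/a_n\big).
\end{equation}
Then $\PP(M_n\le b_n+a_nz)\to\exp\{-e^{-z}\}$ for all $z$, and every limit point of $(M_n(\cdot)-b_n)/a_n$ has the form \eqref{e:M} with $r_j\equiv1$. Condition \eqref{e:G} holds in each of the following cases:
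\begin{enumerate}
\item[(a)] $\alpha=0$ and $u_t=O(|t|^{-\gamma})$ for some $\gamma>1/2$;
\item[(b)] $\alpha>0$ and $w_nS_n\le n^{1+o(1)}$;
\item[(c)] $w_nS_n=O(n)$, which is true for every Markov flow.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:converse}
Let $0<\alpha<1$. There is a flow with $\sum_tu_t^2<\infty$ that has the following property. For every probability measure $\pi$ on $[1,2^{1-\alpha}]$ there are $n_k\to\infty$ and $b_k'\to\infty$ such that $(M_{n_k}-b'_k)/h(b'_k)\Rightarrow H_\pi$.
\end{theorem}

So for semi-exponential tails the nondegenerate subsequential limit laws under \eqref{e:l2} are, up to location and scale, exactly the laws \eqref{e:H}.

To identify the clusters, let $\mu_n=\mu(\cdot\cap E_n)/w_n$, and define
\[
\cL_n(y)=\frac{w_n}n\sum_{t\in I_n(y)}\delta_{t/n},\qquad
c_\infty=\mu^2\Big(A^2\setminus\bigcup_{t\ge1}A_t^2\Big).
\]

\begin{theorem}\label{t:explicit}
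Let $\theta$ be invertible and ergodic, with $\sum_tu_t^2<\infty$ and $w_n=n^{1-\beta+o(1)}$ for some $0<\beta<1/2$. Suppose that, under $\mu_n$, the random measures $\cL_n$ converge in law to an a.s.\ nonzero random measure $\cL$ on $[0,1]$. Then $c_\infty>0$ and
\[
\frac{M_n(\cdot)-V(w_n)-V(c_\infty n/w_n)}{h(V(w_n))}\Rightarrow\cM(\cdot).
\]
For disjoint open intervals $T_i$, and with $\rho=(\beta/(1-\beta))^{1/\alpha-1}$ when $\alpha>0$,
\begin{equation}\label{e:explicit}
-\log\PP\big(\cM(T_i)\le z_i,\ i\le d\big)=
\begin{cases}
\EE\max_ie^{-z_i}\one\{\cL(T_i)>0\},&\alpha=0,\\[1mm]
\Gamma(1-\rho)\,\EE\big(\sum_ie^{-z_i/\rho}\cL(T_i)\big)^\rho,&\alpha>0.
\end{cases}
\end{equation}
\end{theorem}

We turn to arbitrary memory. For nonempty $J\subset\{1,\dots,n\}$ define, by induction on $|J|$,
\begin{equation}\label{e:B}
B(J)=0\vee\sup_G\Big\{V(\mu(G))+\min_{y\in G}B\big(J\cap I_n(y)\big)\Big\}.
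\end{equation}
The supremum is over measurable sets $G$ with $\mu(G)\ge2$ on which $J\cap I_n(y)$ is a nonempty proper subset of $J$. The first term in braces is the size of the single big jump in $G$. The second is what can still be collected at the times when that jump is present. Put
\[
B_n=B(\{1,\dots,n\}),\qquad B_n^*=\sum_{k\ge1}V\Big(\frac{S_{n,k-1}}{S_{n,k}}\Big),\qquad
\varepsilon_n=L\log L\sup_{0\le s\le\log w_n}\frac{U'(s)}{1+s}.
\]

\begin{theorem}\label{t:location}
For every flow,
\[
M_n=B_n+O_P(\varepsilon_n)\qquad\text{and}\qquad B_n\ge B_n^*-C\varepsilon_n .
\]
Suppose in addition that, for some $C$ and all large $n$,
\begin{equation}\label{e:reg}
w_{n,k}S_{n,k}\le n(\log n)^{Ck}\qquad\text{for all }k\ge1 .
\end{equation}
Then $M_n=B_n^*+O_P(\varepsilon_n)$. Condition \eqref{e:reg} holds for every Markov flow.
\end{theorem}

\begin{remark}
Suppose that $w_n\ge n^c$ for large $n$. Then $\varepsilon_n\asymp h(V(w_n))\log\log n$ if $\alpha<1/2$, so the error exceeds the Gumbel scale only by a factor $\log\log n$. If $\alpha\ge1/2$, then $\varepsilon_n=(\log n)^{1+o(1)}$. Since $B_n\ge V(w_n-1)$, it follows that $M_n/B_n\to1$ in probability for all the tails of Example \ref{x:tails}.
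\end{remark}

\begin{remark}
For the chains of \cite{CS1,CS2}, $\cL$ is a multiple of the local time of a randomly shifted $\beta$-stable regenerative set, and the two lines of \eqref{e:explicit} are the limits found in those papers. (The assumptions of \cite{CS1} also admit some functions $h$ that are not regularly varying; both of its examples are covered here.) For these chains $S_{n,0}/S_{n,1}\asymp w_n$ and $S_{n,1}/S_{n,2}\asymp1/\overline F(n)$, and the remaining terms of $B_n^*$ have a bounded sum.

The exponent $1/2$ in Theorem \ref{t:gumbel}(a) cannot be lowered. The Markov flows in \cite{C} have correlations of order $t^{\beta-1}$, up to a slowly varying factor, with $\beta>1/2$, and their limits are not Gumbel. We do not claim that \eqref{e:l2} is necessary at the boundary.
\end{remark}

\begin{example}
Here is a flow that is not built from a renewal process. Let $\mu$ be the product of Lebesgue measure and the law of a fractional Gaussian noise $\omega$ with Hurst index $H\in(0,1)$. Let $\theta(x,\omega)=(x+\omega_0,\text{shift of }\omega)$ and $A=\{0\le x\le1\}$. Then $u_t\asymp|t|^{-H}$. The mean range of fractional Brownian motion gives $w_n\le Cn^H$. Hence $w_nS_n=O(n)$, and the maxima are asymptotically Gumbel whenever $H>1/2$. The bound $w_{n,k}\le w_n^k\wedge n$ gives \eqref{e:reg} for every $H$. For $\alpha>0$ and $m=\lfloor1/H\rfloor$ we conclude that
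\[
M_n/V(n)\to mH^{1/\alpha}+(1-mH)^{1/\alpha}\quad\text{in probability.}
\]
\end{example}

The proof of Theorem \ref{t:main} is split into three propositions. We truncate at
\[
\tau=\tau_n=U(L/2+\omega_n),
\]
where $\omega_n\to\infty$ so slowly that $\tau\sim V(\sqrt n)$. Jumps larger than $\tau$ are called \emph{large}, and $Y=Y^\tau$. If $S_{n,2}$ is bounded, then $S_n^2\le2nS_{n,2}$ gives
\begin{equation}\label{e:tau}
n\bar\nu(\tau)^2\to0,\qquad S_n\bar\nu(\tau)\to0 .
\end{equation}
In the first two propositions the flow may depend on $n$, provided $S_{n,2}$ stays bounded.

For levels $x=(x_1,\dots,x_n)\in(-\infty,\infty]^n$ let
\[
F(y,\xi)=\bigcup_{t\in I_n(y)}\{\xi+Y_t>x_t\},\qquad
\Lambda_n(x)=\int_{E_n}\int_{(\tau,\infty)}\PP(F(y,\xi))\,\nu(d\xi)\,\mu(dy).
\]
The key step says that the large jumps behave as if each had its own independent copy of $Y$.

\begin{proposition}\label{p:poisson}
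Uniformly over $x$ with $\min_tx_t\ge2\tau$,
\[
\PP(X_t\le x_t,\ 1\le t\le n)=e^{-\Lambda_n(x)}+o(1).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{p:tails}(ii) and \eqref{e:tau}, with probability tending to one, no $A_t$ with $t\le n$ contains two large jumps, and $\max_{t\le n}Y_t\le2\tau$. On this event some $X_t$ exceeds $x_t$ if and only if $F(y_j,\xi_j)$ occurs for some large jump. The large jumps are independent of $Y$. Hence the probability in question is $\EE e^{-Z}+o(1)$, where
\[
Z=\int\one_{F(y,\xi)}\,dm,\qquad m=\mu|_{E_n}\times\nu|_{(\tau,\infty)} .
\]
Since $\EE Z=\Lambda_n(x)=:\Lambda$, it suffices to prove that $\EE|Z-\Lambda|=o(1+\Lambda)$, uniformly in $x$.

Fix $0<\epsilon<1/2$ and choose $c$ with $\PP(X^0_0>-c)\ge1-\epsilon$. Write $I=I_n(y)$, $p=\PP(F(y,\xi))$, and
\[
\kappa(y,\xi)=\sum_{t\in I}\frac{\nu_1((x_t-\xi+c,\tau])}{g_I(t)} .
\]
Consider the jumps $(y',\eta)$ with $\eta\le\tau$ such that $y'\in A_t$ and $\eta>x_t-\xi+c$ for some $t\in I$. Their number is Poisson with mean
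\[
\int_{(1,\tau]}\capa\big(\{t\in I:\ x_t-\xi+c<\eta\}\big)\,\nu(d\eta)\ge\kappa(y,\xi).
\]
The inequality follows from Lemma \ref{l:cap}, because $g_J\le g_I$ for $J\subset I$. If such a jump exists, and $X^0_t>-c$ at the first corresponding time $t$, then $F(y,\xi)$ occurs. Therefore
\begin{equation}\label{e:plow}
p\ge(1-\epsilon)(1-e^{-\kappa}).
\end{equation}

Let $D=\{\kappa\le\log(1/\epsilon)\}$, and let $Z_1$ and $Z_2$ be the parts of $Z$ coming from $D^c$ and $D$. On $D^c$ we have $p\ge1-2\epsilon$, so
\[
\EE|Z_1-\EE Z_1|\le\int_{D^c}2p(1-p)\,dm\le4\epsilon\Lambda .
\]
On $D$, \eqref{e:plow} gives $\kappa\le C_\epsilon p$. Let $D_t=D\cap\{y\in A_t\}$ and $\phi_t=\int_{D_t}\PP(Y_t>x_t-\xi)^{1/2}\,dm$. Proposition \ref{p:cov} yields
\[
\Var Z_2\le2\sum_{s,t=1}^nu_{t-s}\phi_s\phi_t\le2S_n\sum_{t=1}^n\phi_t^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{e:g},
\[
\phi_t^2\le\int_{D_t}g_I(t)\,dm\int_{D_t}\frac{\PP(Y_t>x_t-\xi)}{g_I(t)}\,dm
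\le\bar\nu(\tau)S_{n,2}\int_{D_t}\frac{\PP(Y_t>x_t-\xi)}{g_I(t)}\,dm .
\]
Proposition \ref{p:tails}(i) and the Lipschitz property of $q$ give
\[
\PP(Y_t>z)\le C_\epsilon\big(\nu_1((z+c,\tau])+\bar\nu(\tau)\big)\quad\text{for all }z.
\]
Sum over $t$, using $g_I(t)\ge1$ for $t\in I$ and $\int_D\kappa\,dm\le C_\epsilon\Lambda$. We obtain
\[
\Var Z_2\le C_\epsilon\,S_n\bar\nu(\tau)\,S_{n,2}\big(\Lambda+n\bar\nu(\tau)^2\big)=o(1+\Lambda)
\]
by \eqref{e:tau}. As $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

Next we find how $\Lambda_n$ depends on the levels. On the space carrying the finite measure $\sP_n=\mu|_{E_n}\times\PP$, define
\[
R=\max_{t\in I_n(y)}Y_t,\qquad R^*=(R\vee0)\wedge\tau .
\]
Since $\int|I_n|\,d\mu=n$, the union bound and Proposition \ref{p:tails}(i) give
\begin{equation}\label{e:union}
\sP_n(R\ge x)\le Cne^{-q(x)} .
\end{equation}
For $b>2\tau$ put $\zeta=b-R^*\in[b/2,b]$. This is essentially the size that a large jump needs in order to reach $b$. Define
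\begin{equation}\label{e:Q}
d\sQ_{n,b}=e^{-q(\zeta)}\,d\sP_n,\qquad\lambda_n(b)=\int e^{-q(\zeta)}\,d\sP_n ,
\end{equation}
and
\[
r=\frac{h(b)}{h(\zeta)},\qquad\cS(T)=\frac{\max_{t\in I_n(y)\cap nT}Y_t-R}{h(b)} .
\]
Then $\cS([0,1])=0$, and $1\le r\le2^{1-\alpha}+o(1)$ uniformly.

\begin{proposition}\label{p:tilt}
Let $b$ depend on $n$, with $(b-2\tau)/h(\tau)\to\infty$. Fix disjoint intervals $T_i$ and real numbers $z_i$, $i\le d$. Put $x_t=b+h(b)z_i$ for $t\in nT_i$, and $x_t=\infty$ elsewhere. Then $\min_tx_t\ge2\tau$ for large $n$, and
\[
\Lambda_n(x)=\int\max_{i\le d}e^{-r(z_i-\cS(T_i))}\,d\sQ_{n,b}+o(1+\lambda_n(b)).
\]
\end{proposition}

\begin{proof}
If $b\le3\tau$, then $h(b)\asymp h(\tau)$; otherwise $b-2\tau\ge b/3$. In both cases $(b-2\tau)/h(b)\to\infty$, which gives the first claim. With $\chi=\min_i(z_i-\cS(T_i))\ge\min_iz_i$,
\[
\Lambda_n(x)=\int\bar\nu\big(\tau\vee(b-R+h(b)\chi)\big)\,d\sP_n .
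\]
We compare this integrand with $e^{-r\chi}e^{-q(\zeta)}$ on three sets.

On $\{R>\tau\}$ both are at most $C\bar\nu(\tau)$, so both integrals are $o(1)$ by \eqref{e:union} and \eqref{e:tau}.

On $\{R<-c\}$ both are at most $Ce^{-q(b)}$. This set has measure at most $w_n\PP(X^0_0<-c)$, and $\lambda_n(b)\ge w_ne^{-q(b)}$. So both integrals are at most $C\,\PP(X^0_0<-c)\lambda_n(b)$, with $C$ independent of $c$.

On $\{-c\le R\le\tau\}$, \eqref{e:pi} shows that the first integrand equals $(e^{-r\chi}+o(1))e^{-q(\zeta)}$. This holds uniformly for bounded $\chi$, and then uniformly for all $\chi\ge\min_iz_i$ by monotonicity. Let $n\to\infty$ and then $c\to\infty$.
\end{proof}

It remains to check that the maximum lies well above $2\tau$.

\begin{proposition}\label{p:lower}
Suppose that $\sum_tu_t^2<\infty$. Then
\begin{enumerate}
\item[(i)] $(M_n-2V(\sqrt n))/h(V(\sqrt n))\to\infty$ in probability;
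\item[(ii)] $\liminf_n\PP\big(M_n>V(n/S_n)+V(S_n)-c\big)>0$ for some $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that a jump has class $s$ if its size lies in $(U(s),U(s+1)]$. There is $s_0>0$ such that, for $s\ge s_0$, this interval has $\nu_1$-measure between $e^{-s}/2$ and $e^{-s}$. Suppose that
\[
s_1\ge s_2+1,\qquad s_2\ge s_0\vee\log S_n,\qquad s_1+s_2\le L+K .
\]
Let $p_1,p_2$ be the measures of the two classes. Let $N$ count the triples consisting of a time $t\le n$ and one jump of each class in $A_t$. Then $\EE N=np_1p_2\ge e^{-K}/4$, and
\[
\Var N=p_1p_2\sum_{s,t=1}^n\big(u_{t-s}^2+(p_1+p_2)u_{t-s}\big)\le(S_{n,2}+2)\,\EE N .
\]
By the second moment method, $\PP(N>0)\ge c_K>0$. On $\{N>0\}$ we have $M_n\ge U(s_1)+U(s_2)+X^0_t$ for a time $t$ selected by the jumps.

Condition \eqref{e:l2} implies $S_n=o(\sqrt n)$. Part (ii) follows by taking $s_1=\log(n/S_n)$ and $s_2=s_0+\log S_n$.

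For (i), fix integers $K,k\ge1$, and take $s_1=L/2+K+i$ and $s_2=L/2-i$ for $i=1,\dots,k$. These $k$ trials use disjoint classes, so they are independent. For large $n$, at least one succeeds with probability at least $1-(1-c_K)^k$. By convexity,
\[
U(s_1)+U(s_2)\ge2V(\sqrt n)+Kh(V(\sqrt n)).
\]
Let $n$, then $k$, and then $K$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:lower}(i) and \eqref{e:pi}, we may take $\omega_n\to\infty$ so slowly that there are $b_n'$ with
\[
(b_n'-2\tau)/h(\tau)\to\infty,\qquad\PP(M_n\le b_n')\to0 .
\]
Propositions \ref{p:poisson} and \ref{p:tilt} then force $\lambda_n(b_n')\to\infty$. The function $\lambda_n$ is continuous and strictly decreases to zero. So for large $n$ there is a unique $b_n>b_n'$ with $\lambda_n(b_n)=1$.

Now $\sQ_n:=\sQ_{n,b_n}$ is a probability measure, and $(r,\cS)$ takes values in a compact space. Pass to a subsequence along which its law under $\sQ_n$ converges, say to the law of $(r_1,\cS_1)$. Then $1\le r_1\le2^{1-\alpha}$. Also $\cS_1([0,1])=0$, since evaluation at $[0,1]$ is continuous.

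If the $T_i$ are continuity intervals of $\cS_1$, the integrand in Proposition \ref{p:tilt} is bounded and almost surely continuous. Propositions \ref{p:poisson} and \ref{p:tilt} therefore show that $\PP(M_n(T_i)\le b_n+h(b_n)z_i,\ i\le d)$ converges to the right side of \eqref{e:fdd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gumbel}]
Write $v=V(w_n)$ and $a=h(v)$. It suffices to show that $\zeta/v\to1$ in $\sQ_n$-probability. For then $r-h(b_n)/a\to0$, so in each subsequential limit $r_1$ is the constant $\lim h(b_n)/a$. Changing the normalization from $h(b_n)$ to $a$ turns this constant into $1$.

We have $\sQ_n(\zeta>v+Ka)\le w_ne^{-q(v+Ka)}\to e^{-K}$. This gives the upper bound on $\zeta$. Since $\zeta\ge b_n/2$, it also gives $b_n\le(2+o(1))v$. On the other hand, $1=\lambda_n(b_n)\ge w_ne^{-q(b_n)}$ gives $b_n\ge v$. Under the first condition in \eqref{e:G} we conclude that $\zeta\ge b_n-\tau\ge(1-o(1))v$, as required.

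Assume the second condition, and put $v'=V(n/S_n)$ and $v''=V(S_n)$. By Lemma \ref{l:cap} and convexity,
\[
v\ge v'\ge v-a\log(w_nS_n/n),
\]
so $v'\sim v$. Proposition \ref{p:lower}(ii) and the tightness in Theorem \ref{t:main} give $b_n\ge v'+v''-Ca$. It is thus enough to show that $\sQ_n(R^*>v''+\epsilon v)\to0$ for each $\epsilon>0$. We may assume that $v''+\epsilon v\le\tau$.

The function $\Psi(x)=q(x)+q(b_n-x)$ is nondecreasing on $[0,b_n/2]$, and
\[
\Psi(v'')\ge q(v'')+q(v'-Ca)\ge L-C .
\]
On $[v'',v''+\epsilon v/2]$ its derivative is at least
\[
\frac1{h(b_n/2-\epsilon v/2)}-\frac1{h(b_n/2)}\ge\frac{c_\epsilon}a ,
\]
because $b_n\asymp v$ and $h$ has positive index. Hence, for $v''+\epsilon v\le x\le\tau$, \eqref{e:union} gives
\[
\sQ_n(x\le R^*\le x+a)\le Cne^{-\Psi(x)}\le Ce^{-c_\epsilon v/a}.
\]
We need $O(v/a)$ such intervals to cover $[v''+\epsilon v,\tau]$, and $v/a\to\infty$. This proves the claim.

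In case (a), $w_n\ge n/S_n\ge n^{1/2+c}$ and $U$ is rapidly varying, so the first condition in \eqref{e:G} holds. In case (b), $v/a\sim\alpha\log w_n\asymp L$, so the second holds. It also holds in case (c), because $v/a\to\infty$. Markov flows belong to case (c) by \eqref{e:markov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:explicit}]
We first show that, for every finite union $T$ of intervals,
\begin{equation}\label{e:capT}
\int\big|\capa(I_n\cap nT)-c_\infty|I_n\cap nT|\big|\,d\mu=o(n).
\end{equation}
For $1\le k\le\infty$ put
\[
\psi_k(y)=\one_A(y)\,\mu\Big(A\setminus\bigcup_{1\le s\le k:\ y\in A_s}A_s\Big).
\]
Then $\int\psi_k\,d\mu\downarrow\int\psi_\infty\,d\mu=c_\infty$. With $J=I_n(y)\cap nT$, write
\[
\capa(J)=\sum_{t\in J}\mu\Big(A_t\setminus\bigcup_{s\in J,\,s>t}A_s\Big).
\]
The $t$th term is at least $\psi_\infty(\theta^ty)$. It is at most $\psi_k(\theta^ty)$ unless $t$ is within $k$ of a right endpoint of $nT$. Hence $\capa(J)-\sum_{t\in nT}\psi_\infty\circ\theta^t$ has $L^1(\mu)$ norm $o(n)$.

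By ergodicity, a bounded function that annihilates all coboundaries $f-f\circ\theta$, $f\in L^1$, is constant. So by the Hahn--Banach theorem, coboundaries are dense among the integrable functions with integral zero. Ergodic sums of such functions therefore have norm $o(n)$. Applying this to $\psi_\infty-c_\infty\one_A$ proves \eqref{e:capT}. Taking $T=[0,1]$ gives $c_\infty=\lim w_{n,2}/n$, which is positive by Lemma \ref{l:cap}.

Put $m_n=c_\infty n/w_n$, $v=V(w_n)$, $v''=V(m_n)$, $a=h(v)$ and $a''=h(v'')$. Then $a''/a\to\rho$, where $\rho=0$ if $\alpha=0$. Under $\mu_n\times\PP$ define
\[
K_{n,i}=\frac{\max_{t\in I_n\cap nT_i}Y_t-v''}{a''}.
\]
Fix real $k_i$ and let $x_i=v''+a''k_i$, so that $m_n\bar\nu(x_i)\to e^{-k_i}$ and $m_n\bar\nu(\tau)\to0$. The mean of $|I_n|$ under $\mu_n$ is $n/w_n$. By Proposition \ref{p:tails}(iii), we may therefore replace each event $\{Y_t>x_i\}$, $t\in I_n\cap nT_i$, by the event that $A_t$ contains a jump of size in $(x_i,\tau]$. The total error has probability $o(1)$. Given $y$, the number of jumps that cause at least one of the new events is Poisson with mean
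\[
\int_{(1,\tau]}\capa\Big(I_n\cap\bigcup_{i:\,x_i<\eta}nT_i\Big)\,\nu(d\eta).
\]
It follows from \eqref{e:capT} that, in $\mu_n$-probability,
\begin{equation}\label{e:cond}
\PP\big(K_{n,i}\le k_i,\ i\le d\,\big|\,y\big)-\exp\Big\{-\sum_ie^{-k_i}\cL_n(T_i)\Big\}\to0 .
\end{equation}
The mean of $\cL_n$ converges to Lebesgue measure, so $\cL$ has no fixed atoms, and $(\cL_n(T_i))_i\Rightarrow(\cL(T_i))_i$.

Let $\Theta_{n,i}=(a''/a)K_{n,i}$. If $\rho>0$, then \eqref{e:cond} gives the joint convergence
\[
\Theta_{n,i}\Rightarrow\Theta_i:=\rho\big(\log\cL(T_i)+\mathsf G_i\big),
\]
where the $\mathsf G_i$ are i.i.d.\ standard Gumbel and independent of $\cL$.

If $\rho=0$, let $n'=|nT_i|$. By stationarity and $w_{n'}\le w_n$,
\[
\mu_n\big(0<\cL_n(T_i)\le\epsilon\big)\le\mu_{n'}\big(\cL_{n'}([0,1])\le\epsilon n/n'\big).
\]
The upper limit of the right side tends to zero with $\epsilon$, because $\cL\ne0$. On $\{\cL_n(T_i)>\epsilon\}$ the variable $K_{n,i}$ is tight by \eqref{e:cond}, and on $\{\cL_n(T_i)=0\}$ it equals $-\infty$. So again $\Theta_{n,i}\Rightarrow\Theta_i$ jointly, where now $\Theta_i=0$ if $\cL(T_i)>0$ and $\Theta_i=-\infty$ otherwise.

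Let $b=v+v''$. Since $\beta<1/2$, there is $\delta>0$ with $v\ge(1+\delta)\tau$ and $b\ge(2+\delta)\tau$ for large $n$. For $\alpha>0$ the second inequality uses the strict convexity of $s^{1/\alpha}$. So Proposition \ref{p:poisson} applies to the levels $x_t=b+az_i$, $t\in nT_i$, and
\[
\Lambda_n(x)=\int w_n\,\bar\nu\Big(\tau\vee\big(v+a\min_i(z_i-\Theta_{n,i})\big)\Big)\,d(\mu_n\times\PP).
\]
By \eqref{e:pi}, the integrand converges in law to $\max_ie^{\Theta_i-z_i}$.

We check that the integrals converge too. The set $\{R>\tau\}$ contributes $o(1)$, as before. Off this set the integrand is at most
\[
Cw_ne^{-q(b-R^*)}\le C\exp\big\{(R^*-v'')_+/h(b-\tau)\big\}.
\]
By \eqref{e:union}, $(\mu_n\times\PP)(R^*-v''>x)\le Ce^{-x/h(\tau)}$ for $x\ge0$. Since $h(b-\tau)\ge(1+c)h(\tau)$, the bound on the integrand is uniformly integrable. Thus $\Lambda_n(x)\to\EE\max_ie^{\Theta_i-z_i}$. This is \eqref{e:explicit}, by max-stability of the Gumbel law and the identity $\EE e^{\rho\mathsf G_1}=\Gamma(1-\rho)$.
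\end{proof}

\begin{proof}[Proof of Theorem \ref{t:location}]
Induction shows that $B(J)$ is nondecreasing in $J$. The supremum in \eqref{e:B}, when taken over a nonempty family, is attained at a level set of $y\mapsto B(J\cap I_n(y))$. By \eqref{e:pi} and the definition of $\varepsilon_n$, for each $z\ge0$,
\begin{equation}\label{e:err}
\log L\sum_jU'(s_j)\le C_z\varepsilon_n\quad\text{if }0\le s_j\le\log w_n+z\text{ and }\sum_j(1+s_j)\le6L .
\end{equation}
Also $L\le C\varepsilon_n$. For a sequence $y_1,y_2,\dots$ we write $J_0=\{1,\dots,n\}$ and $J_j=J_{j-1}\cap I_n(y_j)$.

\emph{Step 1: $M_n\ge B_n-O_P(\varepsilon_n)$.}
Split the jumps at random into $K=\lceil3L\rceil$ independent Poisson processes, each with mean measure $\mu\times\nu_1/K$. At stage $j\le K$, stop if $B(J_{j-1})=0$. Otherwise take an optimal set $G_j$ for $J_{j-1}$ in \eqref{e:B}, and put $e_j=\log\mu(G_j)\in[\log2,\log w_n]$. Let $(y_j,\xi_j)$ be the largest jump of the $j$th process with location in $G_j$, with ties broken at random. If there is none, put $\xi_j=0$ and draw $y_j$ from the normalized restriction of $\mu$ to $G_j$. In either case $y_j$ has that conditional law, and
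\[
B(J_{j-1})\le U(e_j)+B(J_j).
\]

On the event that stage $k$ is completed, $(y_1,\dots,y_k)$ has density $\exp\{-\sum_{j\le k}e_j\}$, carried by $\cD_k$. Since $\mu^k(\cD_k)\le n$, the probability that stage $k$ is completed with $\sum_{j\le k}e_j>2L$ is at most $1/n$. Note that $K\log2>2L$. So with probability tending to one the procedure stops before stage $K$, and
\[
\sum_je_j\le2L,\qquad\sum_jU(e_j)\ge B_n .
\]
Given the past, the probability that $\xi_j<U(e_j-2\log K)$ is at most $e^{-cK}$. Hence, with probability tending to one, convexity and \eqref{e:err} give
\[
\sum_j\xi_j\ge\sum_jU(e_j)-2\log K\sum_jU'(e_j)\ge B_n-C\varepsilon_n .
\]
All the selected jumps are present at any time $t$ of the last set $J_j$, and $X^0_t$ is tight at the first such time.

\emph{Step 2: a general upper bound.}
Call measurable functions $\ell_j:\cD_j\to\mathbb R$ a \emph{code} if
\[
\int_{\cD_k}\exp\Big\{-\sum_{j\le k}\ell_j(y_1,\dots,y_j)\Big\}\,d\mu^k\le1\qquad\text{for all }k .
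\]
Fix a code, and functions $e_j\ge0$ on $\cD_j$ with $\ell_j\le e_j+C\log L$. We claim that
\begin{equation}\label{e:upper}
M_n\le\sup_{k}\sup_{\cD_k}\sum_{j\le k}U(e_j)+O_P(\varepsilon_n).
\end{equation}

For a jump of size $\xi$ write $s=q(\xi)$. Sum $\prod_{j\le k}L^{-2}e^{s_j-\ell_j}$ over all $k\ge1$ and all ordered $k$-tuples of distinct jumps with locations in $\cD_k$ and all $s_j\le2L$. We have $\int_{\{q\le2L\}}e^q\,d\nu_1\le CL$. By the Mecke formula \cite{LP}, the sum has mean at most $\sum_{k\ge1}(C/L)^k\to0$. So with probability tending to one, every such tuple satisfies
\begin{equation}\label{e:prefix}
\sum_{j\le k}s_j\le\sum_{j\le k}(e_j+C\log L).
\end{equation}

The sum of $1+s$ over the jumps in $A_t$ has a finite exponential moment of order $1/2$. Hence, with probability tending to one, this sum is at most $3L$, and $X^0_t\le2L$, for all $t\le n$. With probability at least $1-Ce^{-z}$, all jumps in $E_n$ have $s\le\log w_n+z$.

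On these events fix $t$, and list the jumps in $A_t$ so that $s_1\ge s_2\ge\cdots$. By convexity,
\[
\sum_jU(s_j)\le\sum_jU(e_j)+\sum_jU'(s_j)(s_j-e_j).
\]
The weights $U'(s_j)$ are positive and nonincreasing, and \eqref{e:prefix} holds for each initial segment of the list. Summation by parts therefore bounds the last sum by $C\log L\sum_jU'(s_j)$. Now \eqref{e:upper} follows from \eqref{e:err}.

\emph{Step 3: $M_n\le B_n+O_P(\varepsilon_n)$.}
Take
\[
e_j=q\big(B(J_{j-1})-B(J_j)\big),\qquad\ell_j=(e_j\wedge L)+2\log L .
\]
Fix $J=J_{j-1}$ and $s\ge0$. The points $y$ with $I_n(y)\supset J$ have measure at most $1$. Let $G$ be the set of the other points $y$ for which $J\cap I_n(y)\ne\emptyset$ and $e_j\le s$. If $\mu(G)\ge2$, then \eqref{e:B} gives
\[
B(J)\ge V(\mu(G))+B(J)-U(s),
\]
that is, $\mu(G)\le e^s$. So $\{e_j\le s\}$ has measure at most $3e^s$. Since also $\capa(J)\le n$, the integral of $e^{-\ell_j}$ in $y_j$ is at most $C/L\le1$. Thus $(\ell_j)$ is a code. The sum in \eqref{e:upper} telescopes:
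\begin{equation}\label{e:tele}
\sum_{j\le k}U(e_j)=B_n-B(J_k)\le B_n .
\end{equation}

\emph{Step 4: the comparison with $B_n^*$.}
Let $d_j=\log(S_{n,j-1}/S_{n,j})\ge0$, so that $B_n^*=\sum_jU(d_j)$. By the Cauchy--Schwarz inequality, $d_j$ is nonincreasing. Also $\sum_jd_j\le\log(2n)$, and $d_1\le\log(2w_n)$ by Lemma \ref{l:cap}. Under \eqref{e:reg}, the constants $\ell_j=d_j+C\log L$ form a code. So \eqref{e:upper} gives $M_n\le B_n^*+O_P(\varepsilon_n)$.

It remains to prove that $B_n\ge B_n^*-C\varepsilon_n$ for every flow. Choose $t$ uniformly from $\{1,\dots,n\}$, and given $t$, draw $y_1,y_2,\dots$ independently from $\mu|_{A_t}$. Then $(y_1,\dots,y_k)$ has density $|J_k|/n$, and $\EE|J_k|\le S_{n,k}$. For the code of Step 3, two applications of Jensen's inequality give
\[
\sum_{j\le k}\EE\ell_j\ge\EE\log\frac n{|J_k|}\ge\log\frac n{S_{n,k}}\ge\sum_{j\le k}d_j-\log2 .
\]
Thus $\sum_{j\le k}(d_j-\EE e_j)\le3k\log L$ for all $k$. Put $K=\lceil L\rceil$. By \eqref{e:tele}, convexity and summation by parts,
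\[
B_n\ge\sum_{j\le K}U(d_j)+\sum_{j\le K}U'(d_j)(\EE e_j-d_j)\ge\sum_{j\le K}U(d_j)-3\log L\sum_{j\le K}U'(d_j).
\]
The last term is $O(\varepsilon_n)$ by \eqref{e:err}. For $j>K$ we have $d_j\le2$, so $\sum_{j>K}U(d_j)\le U'(2)\log(2n)=O(\varepsilon_n)$.

Finally, Markov flows satisfy \eqref{e:reg} by \eqref{e:markov}.
\end{proof}

\appendix

\section{A flow with all possible limit laws}\label{a:flow}

This appendix proves Theorem \ref{t:converse}. Call $(E,\mu,\theta,A)$ a system. A \emph{mixture} of systems is their disjoint union, with the measures multiplied by weights that sum to one. Correlations, wandering rates, and the log-characteristic functions of $(X_1,\dots,X_n)$ and $(Y_1,\dots,Y_n)$ are then weighted averages. So the laws of these vectors depend continuously on the weights. For fixed $n$, replacing a proportion $\delta$ of a system by any other system changes these laws by an amount that vanishes with $\delta$, uniformly in the replacement.

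\emph{The building blocks.}
The sequence $u^0_t=((t+1)^{1/2}\log(t+e))^{-1}$, $t\ge0$, is decreasing and log-convex, with $u_0^0=1$. By Kaluza's theorem \cite{K} it is a renewal sequence, and it is recurrent because it is not summable. Let $\Sigma_0=(E^0,\mu^0,\theta_0,A^0)$ be the corresponding Markov flow. Its correlations are square summable, and its wandering rate is $n^{1/2+o(1)}$ by \eqref{e:markov} and Lemma \ref{l:cap}.

For $N\le c\sqrt n$ there is a set $D$ of $N$ integers in $[0,n/2)$ whose nonzero differences are all distinct \cite{ET}. They are then distinct modulo $n$ as well. Define a tower $\Sigma(n,N)$ on $E^0\times\{0,\dots,n-1\}$ as follows. The map sends $(y,i)$ to $(y,i+1)$ for $i<n-1$, and sends $(y,n-1)$ to $(\theta_0y,0)$. The measure is $\mu^0\times(\text{counting measure})/N$, and $A=A^0\times D$.

The correlation of the tower is $u^0_k$ at lag $kn$. It is $u_k^0/N$ at lag $kn+i'-i$, for distinct $i,i'\in D$, and it vanishes at all other lags. Hence every mixture of $\Sigma_0$ and towers satisfies
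\begin{equation}\label{e:unif}
\|u\|_2\le\sqrt2\,\|u^0\|_2 .
\end{equation}
The wandering rate of a fixed tower at time $m$ is at most $m^{1/2+o(1)}$ as $m\to\infty$.

At time $n$ the tower has $w_n\le2n/N$ and $|I_n|\le N$. Since $|I_n|$ has integral $n$, the set $\{|I_n|\ge N/4\}$ has measure at least $n/(2N)$. Each of its visit sets $I=I_n(y,i)$ has distinct nonzero differences. So in any mixture as above, $\sum_{s,t\in I}u_{t-s}\le|I|(1+\|u\|_2)$ by the Cauchy--Schwarz inequality. Lemma \ref{l:cap} then gives
\begin{equation}\label{e:sidon}
\capa(I)\ge|I|/(1+\|u\|_2).
\end{equation}

\begin{lemma}\label{l:step}
Let $\Sigma$ be a finite mixture of $\Sigma_0$ and towers. Let $\pi=\sum_{i\le d}p_i\delta_{r_i}$ be a probability measure with $1<r_i<2^{1-\alpha}$. For large $n$ there are mixtures $\Sigma^{(n)}$ of $\Sigma$ and $d$ towers, in which the weight of $\Sigma$ tends to one, and constants $b=b(n)\to\infty$, such that $(M_n-b)/h(b)\Rightarrow H_\pi$ when $M_n$ is built on $\Sigma^{(n)}$.
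\end{lemma}

\begin{proof}
Let $v_i=1-r_i^{-1/(1-\alpha)}\in(0,1/2)$. The function $\psi(v)=v^\alpha+(1-v)^\alpha$ is strictly increasing on $[0,1/2]$, with $\psi(1/2)=2^{1-\alpha}$. Choose $\kappa$ with
\[
2^{\alpha-1}<\kappa<1/\max_i\psi(v_i),
\]
and put $b=U(\kappa L)$ and $N_i=\lfloor n^{\kappa v_i^\alpha}\rfloor$. Then $\kappa v_i^\alpha<1/2$ and $V(N_i)\sim v_ib$. Also $\tau/b\to(2\kappa)^{-1/\alpha}\in(\max_iv_i,1/2)$.

Give the tower $\Sigma(n,N_i)$, whose measure we denote by $\mu^{(i)}$, the weight $\sigma_i$. Give the remaining weight to $\Sigma$. The $i$th tower contributes $\sigma_i\Phi_i(\sigma)$ to $\lambda_n(b)$, where
\[
\Phi_i(\sigma)=\int_{\{I_n\ne\emptyset\}}e^{-q(b-R^*)}\,d(\mu^{(i)}\times\PP).
\]
This is a continuous function of $\sigma=(\sigma_1,\dots,\sigma_d)$. The contribution of $\Sigma$ is at most
\[
n^{1/2+o(1)}e^{-q(b/2)}=n^{1/2-\kappa2^{-\alpha}+o(1)}\to0 .
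\]
The estimates that follow are uniform in $\sigma$.

By \eqref{e:union} and the bound $2n/N_i$ on the wandering rate, the set $\{R^*\ge vb\}$ has $(\mu^{(i)}\times\PP)$-measure at most $n^{1-\kappa(v\vee v_i)^\alpha+o(1)}$. Where $R^*=vb$, the integrand is $n^{-\kappa(1-v)^\alpha+o(1)}$. On $[0,1/2]$ the function $(v\vee v_i)^\alpha+(1-v)^\alpha$ has a unique minimum, equal to $\psi(v_i)$, at $v=v_i$.

Conversely, suppose that $|I_n|\ge N_i/4$. By \eqref{e:sidon}, with probability bounded away from zero, a jump of size in $(V(N_i),\tau]$ is present at some time in $I_n$. Hence $R^*\ge V(N_i)-c$ with probability bounded away from zero.

Cutting the range of $R^*/b$ into finitely many short intervals, we conclude that
\[
\Phi_i(\sigma)=n^{1-\kappa\psi(v_i)+o(1)} .
\]
The same bounds show that, for each $\epsilon>0$, the set $\{|R^*/b-v_i|>\epsilon\}$ carries a vanishing proportion of this integral.

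The exponents $1-\kappa\psi(v_i)$ are positive. So for small $\delta>0$ and large $n$, the continuous map $\sigma\mapsto(p_i/\Phi_i(\sigma))_{i\le d}$ sends $[0,n^{-\delta}]^d$ into itself. Let $\Sigma^{(n)}$ correspond to a fixed point, which exists by Brouwer's theorem. Then the $i$th tower has $\sQ_{n,b}$-mass exactly $p_i$, and on it $r\to(1-v_i)^{-(1-\alpha)}=r_i$ in measure. By \eqref{e:unif}, Propositions \ref{p:poisson} and \ref{p:tilt} apply. They give $\PP(M_n\le b+h(b)z)\to H_\pi(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
Let $(\pi_k)$ be a sequence of measures as in Lemma \ref{l:step} that has every probability measure on $[1,2^{1-\alpha}]$ as a limit point. Starting from $\Sigma_0$, apply the lemma repeatedly. At stage $k$ we obtain $n_k>n_{k-1}$ and a mixture $\Sigma_k$ of $\Sigma_{k-1}$ and new towers. We arrange that the normalized law of $M_{n_k}$ under $\Sigma_k$ is within $1/k$ of $H_{\pi_k}$ in the L\'evy metric.

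The new weight at each stage can be made as small as we wish. Choose these weights summable, and so small that all stages after the $k$th together move the normalized law of $M_{n_k}$ by at most $1/k$. The weights of the components then converge to limits that sum to one. The limiting mixture satisfies \eqref{e:unif}, and under it the normalized law of $M_{n_k}$ is within $2/k$ of $H_{\pi_k}$. Since $\pi\mapsto H_\pi$ is continuous, this mixture has the required property.
\end{proof}

\section{Calculations for Section \ref{s:process}}\label{a:calc}

\begin{proof}[Proof of Proposition \ref{p:tails}]
(i) The hazard rate $q'=1/h$ decreases to zero. Since $xq'(x)/q(x)\to\alpha<1$, we have $\int_0^\infty e^{xq'(x)-q(x)}q'(x)\,dx<\infty$. By Pitman's criterion \cite{P}, these two facts make the tail $e^{-q}$ subexponential. An infinitely divisible law with a subexponential L\'evy tail is tail equivalent to its L\'evy measure \cite{EGV}, so $\PP(X_0>x)\sim\bar\nu(x)$. Now use $Y_0\le X_0$.

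(ii) Let $\xi_{(1)}\ge\xi_{(2)}\ge\cdots$ be the sizes of the jumps in $A$ that do not exceed $\tau$, padded with zeros. Put $v=2\tau-\xi_{(1)}-\xi_{(2)}\ge0$. Fix $\delta\in(0,1/4)$ such that $h(\delta\tau)\le h(\tau/2)/4$ for large $\tau$.

Suppose that $Y_0>2\tau$ and $k\le v<k+1$ for an integer $k\le\delta\tau$. Then two jumps exceed $\tau-k-1$, and the rest of $Y_0$ exceeds $k$. By the Mecke formula and part (i), this has probability at most
\[
\bar\nu(\tau-k-1)^2\,\PP(Y_0>k)\le C\exp\Big\{-2q(\tau)+\frac{2k}{h(\tau/2)}-q(k)\Big\}\le Ce^{-2q(\tau)-q(k)/2}.
\]
The last step uses $q(k)\ge k/h(\delta\tau)$. These bounds sum over $k$ to at most $Ce^{-2q(\tau)}$.

Suppose instead that $v>\delta\tau$, so that $\xi_{(2)}\le(1-\delta/2)\tau$. The ratio $q(x)/x$ is nonincreasing and regularly varying with negative index. Hence there is $c>0$ such that, for large $\tau$,
\[
q(\xi_{(1)})\ge\xi_{(1)}\frac{q(\tau)}\tau,\qquad q(\xi_{(j)})\ge(1+c)\,\xi_{(j)}\frac{q(\tau)}\tau\quad\text{for }j\ge2 .
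\]
If $Y_0>2\tau$ and $X^0_0\le\epsilon\tau$, then the jumps sum to more than $(2-\epsilon)\tau$, and those with $j\ge2$ sum to more than $(1-\epsilon)\tau$. For small $\epsilon$ this forces $\sum_jq(\xi_{(j)})\ge(2+c/2)q(\tau)$. The sum of $q(\xi)$ over all jumps in $A$ has finite exponential moments of every order less than one. So this event has probability $o(e^{-2q(\tau)})$. Finally, $\PP(X^0_0>\epsilon\tau)\le Ce^{-\tau}=o(e^{-2q(\tau)})$.

(iii) Each of the two events has probability at most $(1+o(1))\bar\nu(x)$. Both occur if $A$ contains a jump of size in $(x+c,\tau]$ and $X^0_0>-c$. This has probability $(1+o(1))\bar\nu(x)\PP(X^0_0>-c)$. Let $c\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cov}]
Write $Y_t=W'(A_t)$, where $W'$ is the random measure without its jumps larger than $\tau$. Finitely many $Y_t$ are sums of the independent values of $W'$ on the atoms of a finite partition. They are therefore associated \cite{EPW}: nondecreasing functions of them are nonnegatively correlated.

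Let $N=\sum_{s\in J}\one\{Y_s>z_s\}$, and define $N'$ likewise. The variables $\one_F$, $N-\one_F$, $\one_{F'}$ and $N'-\one_{F'}$ are nondecreasing functions of $Y$. Hence
\[
\Cov(\one_F,\one_{F'})\le\Cov(N,N').
\]
It remains to show that, for bounded measurable $f,f'$ and $u=u_{t-s}$,
\[
\Cov\big(f(Y_s),f'(Y_t)\big)\le2u\sqrt{\Var f(Y_s)\,\Var f'(Y_t)} .
\]

If $u=0$, the two variables are independent. Otherwise they are conditionally independent given $O=W'(A_s\cap A_t)$, so their covariance equals that of $\EE(f(Y_s)\mid O)$ and $\EE(f'(Y_t)\mid O)$. The pair $(O,Y_s)$ has the law of $(\mathsf L_u,\mathsf L_1)$ for a L\'evy process $\mathsf L$.

Take $k=\lfloor1/u\rfloor\ge1/(2u)$ increments of $\mathsf L$ over disjoint subintervals of $[0,1]$ of length $u$. The centered conditional expectations of $f(\mathsf L_1)$ given each increment are projections onto mutually orthogonal subspaces, and they have equal variances. By Bessel's inequality,
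\[
\Var\EE(f(Y_s)\mid O)\le\frac1k\Var f(Y_s)\le2u\Var f(Y_s).
\]
The same bound holds for $f'(Y_t)$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
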